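\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\One}[1]{\mathbf{1}\{#1\}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\vote}{\mathrm{vote}}
\newcommand{\dd}{\,\mathsf{d}}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}
\def\Xcal{\mathcal{X}}
\def\Ycal{\mathcal{Y}}
\def\Zcal{\mathcal{Z}}
\def\Hcal{\mathcal{H}}
\def\Fcal{\mathcal{F}}
\def\Pcal{\mathcal{P}}
\def\Ucal{\mathcal{U}}

\title{Adversarially Robust Sample Compression\\ of Polynomial Size}
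\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that every class of VC dimension $d$ has an adversarially
robust sample compression scheme of size $O(d^4\log^3(2d))$, for arbitrary and
possibly infinite perturbation sets. Earlier schemes have size exponential in
$d$, or size that grows with the number of perturbations. The difficulty is that
a retained example reveals a whole set of perturbed points, but cannot indicate
which of them matters. We address this by having the compressor and the
reconstructor solve the same game, one with the full sample and the other with
only the retained examples. An identity from two-sample rank testing forces the
two solutions to be close in Cram\'er--von Mises distance, and this is enough
for the reconstructor to find useful points unaided. The same bound holds for
multiclass prediction, for regression, and for autoregressive traces of any
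length.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many learning rules return a predictor that is determined by a handful of
training examples, and this property alone guarantees that they generalize. Is
such a summary of the data available whenever learning is possible, and how
short can it be? Sample compression \citep{lw86,fw95} makes this question
precise. A \emph{compressor} selects a few examples from a labeled dataset, and
a \emph{reconstructor}, who sees only the selected examples, must return a
predictor that fits the entire dataset.

We study this problem when predictions must withstand perturbations of the
input. Let $\Hcal$ be a class of functions from $\Xcal$ to $\{0,1\}$ with VC
dimension $d$, and suppose that each $x\in\Xcal$ comes with a known, nonempty
set $\Ucal(x)\subseteq\Xcal$ of perturbations, such as a ball around $x$. A
function $f$ is \emph{robustly correct} on $(x,y)$ if $f(x')=y$ for every
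$x'\in\Ucal(x)$. Given examples $(x_1,y_1),\dots,(x_n,y_n)$ on which some
$h\in\Hcal$ is robustly correct, a robust compression scheme of size $k$ selects
at most $k$ of them, and reconstructs from these a function that is robustly
correct on all $n$. Ordinary compression is the case $\Ucal(x)=\{x\}$. Section
\ref{sec:background} gives formal definitions.

The following results describe what is known about the smallest possible size.

\begin{itemize}
\item For ordinary compression, \citet{my16} gave the first bound depending only
  on $d$. Their scheme retains $O(dd^*)$ examples, where the dual VC dimension
  $d^*$ can be exponential in $d$ \citep{assouad83}. Recently, \citet{cai26}
  reduced the size to $O(d^2\log^2 d)$.

\item For robust compression with arbitrary $\Ucal$, \citet{mhs19} built on the
  method of \citet{my16} to obtain size $O(dd^*)=2^{O(d)}$.

\item \citet{ahr25} studied how ordinary schemes can be converted into robust
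  ones. Their general reduction costs a factor of $\log M$, where
  $M=\sup_x|\Ucal(x)|$, and so gives no bound for infinite perturbation sets.
  They avoid this factor if the ordinary scheme is \emph{stable}, but no stable
  scheme of polynomial size is known for general VC classes.

\item For robust \emph{learning}, \citet{hs26} obtained sample complexity linear
  in $d$, through a leave-one-out argument.
\end{itemize}

Thus the exponential dependence on $d$ has been removed both from ordinary
compression and from robust learning. Whether it can be removed from robust
compression has, to our knowledge, remained open.

\paragraph{Our contributions.}

We show that it can. Every class of VC dimension $d$ has a robust compression
scheme of size $O(d^4\log^3(2d))$, with no assumption on $\Ucal$. We derive this
from a more general statement, Theorem \ref{thm:main}: among any finite number
of labeled datasets that are jointly consistent with $\Hcal$, there are
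$O(d^4\log^3(2d))$ from which one can reconstruct a predictor consistent with
all of them. The datasets may be infinite, and the compressor has no way to
single out a point within one.

The main new ingredient is a game over distributions on $\Hcal$ whose
equilibrium can be approximately recovered from a few of the datasets. The
recovery is only in a weak distance, based on ranks. However, we prove that
whenever it fails to hold also in total variation, the reconstructor's own
solution identifies points that increase a bounded potential. This can happen
only $O(d\log(2d))$ times.

\paragraph{Additional related work.}

Our scheme follows the outline of \citet{cai26}, and we take three ideas from
their work. They partition $\Hcal$ into cells according to predictions on a
growing set of points, and measure progress by the entropy of the cell masses.
They play a game inside each cell based on a fixed ordering of $\Hcal$. Finally,
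they show that the dual solution of this game separates hypotheses of different
ranks. In their scheme the compressor solves the game and transmits points drawn
from the dual solution. Here those points lie inside perturbation sets and
cannot be transmitted. We therefore change the game so that the reconstructor
can solve it instead (see Remark \ref{rmk:two}).

Our game compares one hypothesis with two random competitors. Contests between
a candidate and a random committee are familiar in social choice
\citep{cheng20,charikar25}. The identity that we use to analyze the game is due
to \citet{lehmann51}, and the comparison of two equilibria by adding their
optimality conditions is the standard monotonicity argument, used for example
by \citet{ll07}.

Other strengthenings of sample compression are known to be costly. If the
reconstructed function must belong to $\Hcal$, the optimal size is
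$2^{\Theta(d)}$ \citep{chernikov26,proper26}, and stable schemes can require
size $\Omega(d^2)$ \citep{benevides26}. Our scheme has neither of these
requirements.

\section{Background}
\label{sec:background}

This section fixes notation, states the two facts about VC classes that we will
need, and restates robust compression in a more convenient form.

\subsection{Classes of finite dimension}

It costs nothing to allow an arbitrary nonempty label space $\Ycal$. Let
$\Hcal\subseteq\Ycal^\Xcal$ be nonempty, and call the elements of
$\Zcal=\Xcal\times\Ycal$ \emph{points}. The loss of $f:\Xcal\to\Ycal$ at
$z=(x,y)$ is $\ell_z(f)=\One{f(x)\neq y}$. The \emph{dimension} of $\Hcal$ is the
VC dimension of the class $\{z\mapsto\ell_z(h):h\in\Hcal\}$. This is the usual
VC dimension when $\Ycal=\{0,1\}$, and is known as the graph dimension in
general. Throughout, $d\geq1$ is an integer upper bound on the dimension, and
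logarithms are natural.

For finitely supported distributions $p$ on $\Zcal$ and $\mu$ on $\Hcal$, and a
function $u:\Hcal\to\R$, we write
\[
\ip{u}{\mu}=\E_{h\sim\mu}[u(h)],\quad
\ell_p(h)=\E_{z\sim p}[\ell_z(h)],\quad
\ell_z(\mu)=\ip{\ell_z}{\mu},\quad
\ell_p(\mu)=\ip{\ell_p}{\mu}.
\]
An \emph{$\eta$-approximation} of $p$ is a list $z_1,\dots,z_m$ of points in the
support of $p$, with repetition allowed, such that
\[
\bigg|\ell_p(h)-\frac1m\sum_{i=1}^m\ell_{z_i}(h)\bigg|\leq\eta,
\quad\text{for all $h\in\Hcal$}.
\]

\begin{theorem}
\label{thm:vc}
There is a universal constant $c_0>0$ such that the following hold for every
class $\Hcal$ of dimension at most $d$.
\begin{itemize}
\item[(a)] \textnormal{\citep{sauer72}.} On any $N$ points, $\Hcal$ has at most
  $(N+1)^d$ distinct vectors of losses.
\item[(b)] \textnormal{\citep{talagrand94,lls01}.} For any $\eta\in(0,1)$ and
  any integer $m\geq c_0d/\eta^2$, every finitely supported distribution on
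  $\Zcal$ has an $\eta$-approximation of length $m$.
\end{itemize}
\end{theorem}

Fix a default label $y_0\in\Ycal$. The predictor $\vote(\mu)$ maps $x$ to the
label $y$ with $\mu\{h:h(x)=y\}>1/2$ if there is one, and to $y_0$ otherwise. By
construction,
\begin{equation}
\label{eqn:vote}
\ell_z(\mu)<1/2 \implies \ell_z(\vote(\mu))=0.
\end{equation}

\subsection{Restating robust compression via blocks}
\label{sec:blocks}

A \emph{block} is any nonempty subset of $\Zcal$, finite or infinite. A function
\emph{fits} a block if it has zero loss at each of its points. Blocks
$B_1,\dots,B_n$ are \emph{realizable} if a single $h\in\Hcal$ fits all of them.

A \emph{block compression scheme of size $k$} for $\Hcal$ is a map $\rho$ from
lists of at most $k$ blocks to functions $\Xcal\to\Ycal$, with the following
property: for every $n\geq1$ and all realizable $B_1,\dots,B_n$, there exist
$s\leq k$ and indices $i_1,\dots,i_s\in\{1,\dots,n\}$ such that
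\[
\rho(B_{i_1},\dots,B_{i_s})\ \text{ fits each of }\ B_1,\dots,B_n.
\]
Note that $\rho$ receives the selected blocks, but not their indices. A function
is robustly correct on $(x,y)$ exactly when it fits the block
$\Ucal(x)\times\{y\}$. A block compression scheme therefore gives a robust
compression scheme of the same size, for every $\Ucal$.

\section{A compression scheme for blocks}
\label{sec:scheme}

We now describe the game on which the scheme is based. For the construction,
suppose that $\Hcal=\{h_1,\dots,h_J\}$ is finite, listed in an arbitrary fixed
order. Let $\kappa,\lambda\geq1$ be parameters. The game has three ingredients:

\begin{itemize}
\item A finite nonempty \emph{constraint set} $A\subseteq\Zcal$. The error of a
  distribution $\mu$ on $\Hcal$ is its worst loss over this set,
  $\err_A(\mu)=\max_{z\in A}\ell_z(\mu)$.

\item A \emph{partition} $\Pcal$ of $\Hcal$ into nonempty cells. We write $\mu_C$
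  for $\mu$ conditioned on a cell $C$, and
  \[
  \Ent_\Pcal(\mu)=\sum_{C\in\Pcal}\mu(C)\log\frac{1}{\mu(C)}
  \]
  for the entropy of the cell masses. To \emph{refine} $\Pcal$ by a list of
  points means to split each cell according to the losses at these points.

\item A \emph{rank score}. For a distribution $\nu$ on $\Hcal$, let $F_\nu$ be
  the continuous distribution function on $[0,J]$ obtained by spreading the mass
  $\nu(h_j)$ uniformly over $[j-1,j]$, and define
  \[
  G_\nu(h_j)=\int_{j-1}^{j}F_\nu(t)^2\dd t\in[0,1].
  \]
  This is the probability that $h_j$ comes after two independent draws from
  $\nu$, with ties broken at random. For any $\nu,\nu'$, we have
  \begin{equation}
  \label{eqn:G}
  \ip{G_\nu}{\nu'}=\int F_\nu^2\dd F_{\nu'},
  \quad\text{and in particular}\quad \ip{G_\nu}{\nu}=\frac13.
  \end{equation}
\end{itemize}

Given $\mu$ with positive mass on every cell, define the reward
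\begin{equation}
\label{eqn:reward}
u_\mu(h)=G_{\mu_C}(h)+\kappa\log\frac{1}{\mu(C)},
\quad\text{for $h\in C\in\Pcal$}.
\end{equation}
An \emph{equilibrium} for $(\Pcal,A)$ is a pair $(\mu,p)$, consisting of such a
distribution $\mu$ and a distribution $p$ on $A$, for which
\begin{equation}
\label{eqn:eq}
\text{$\mu$ is supported on the maximizers of $u_\mu-\lambda\ell_p$ over
$\Hcal$,}\quad\text{and}\quad \ell_p(\mu)=\err_A(\mu).
\end{equation}
The next lemma follows from Kakutani's theorem; see Appendix \ref{app:exist}.

\begin{lemma}
\label{lem:exist}
An equilibrium exists for every $(\Pcal,A)$.
\end{lemma}

The scheme runs in rounds. In each round, the compressor solves the game with
the union of all blocks as the constraint set, and uses the solution to select
some blocks. The reconstructor solves the game with the union of the selected
blocks, and uses its own solution to refine the partition.

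\subsection{Main theorem}

The resulting guarantee does not require $\Hcal$ or the blocks to be finite.

\begin{theorem}
\label{thm:main}
There is a universal constant $c$ such that every class $\Hcal$ of dimension at
most $d$ has a block compression scheme of size at most
\[
k(d)=c\,d^4\log^3(2d).
\]
\end{theorem}

We make two comments on the statement before turning to its proof.

\begin{remark}
\label{rmk:bits}
Our message is an ordered list, possibly with repetitions, and nothing else.
Another common convention is to send an unordered subsample together with a
string of bits, and to count both toward the size. To convert, fix a linear
order on the set of all blocks, send the distinct members of the list, and
record the rank among them of each entry of the list. This takes
$O(k(d)\log k(d))$ bits, for a total size of $O(d^4\log^4(2d))$.
\end{remark}

\begin{remark}
\label{rmk:infinite}
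In the finite case, the reconstructed predictor is a weighted majority vote of
members of $\Hcal$. The general case follows by a compactness argument, as for
ordinary compression \citep{bdl98}. The theorem is combinatorial, and we make no
claim about measurability or running time.
\end{remark}

\subsection{Comparing two equilibria}

We first record two properties of the rank score. Both involve the
Cram\'er--von Mises discrepancy
\[
\omega(\nu,\nu')=\int(F_\nu-F_{\nu'})^2\dd F_\nu .
\]

\begin{lemma}[\citealt{lehmann51}]
\label{lem:lehmann}
For any distributions $\nu,\nu'$ on $\Hcal$,
\[
\ip{G_\nu}{\nu'}+\ip{G_{\nu'}}{\nu}=\frac23+\omega(\nu,\nu').
\]
\end{lemma}

\begin{proof}
Integration by parts gives
$2\int F_\nu F_{\nu'}\dd F_\nu=1-\int F_\nu^2\dd F_{\nu'}$. Expanding the square
in $\omega$, we obtain
\[
\omega(\nu,\nu')=\frac13-1+\int F_\nu^2\dd F_{\nu'}+\int F_{\nu'}^2\dd F_\nu,
\]
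and the claim follows from \eqref{eqn:G}.
\end{proof}

\begin{remark}
\label{rmk:two}
This lemma is the reason for using two competitors. The game of \citet{cai26}
is a maximal lottery \citep{fishburn84}, which uses one. The corresponding
identity there is $\int F_\nu\dd F_{\nu'}+\int F_{\nu'}\dd F_\nu=1$, with no
term measuring the distance between $\nu$ and $\nu'$.
\end{remark}

A small value of $\omega(\nu,\nu')$ does not imply that the total variation
distance $\dtv(\nu,\nu')$ is small, since the two distributions may have
disjoint, interlaced supports. The next lemma shows that this can only happen if
the rank score for $\nu'$ is spread out under $\nu$. It is proved in Appendix
\ref{app:spread}.

\begin{lemma}
\label{lem:spread}
For any distributions $\nu,\nu'$ on $\Hcal$, if $h,\tilde h$ are independent
draws from $\nu$, then
\[
\dtv(\nu,\nu')\leq 6\,\E\big|G_{\nu'}(h)-G_{\nu'}(\tilde h)\big|
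+38\,\omega(\nu,\nu')^{1/3}.
\]
\end{lemma}

We can now state the central step. In it, $(\mu,p)$ is the compressor's
equilibrium and $(\mu',p')$ is the reconstructor's. The partition is refined
using $p'$ alone, yet the gain in entropy is measured under $\mu$, which the
reconstructor never sees.

\begin{proposition}
\label{prop:compare}
Let $\kappa=2\cdot10^9$, $\lambda\geq1$, and $\eta=1/(\kappa\lambda)$. Let
$(\mu,p)$ be an equilibrium for $(\Pcal,A)$. Suppose that $A'\subseteq A$
contains all points of some $\eta$-approximation of $p$, and let $(\mu',p')$ be
any equilibrium for $(\Pcal,A')$. If $\Pcal^+$ is the refinement of $\Pcal$ by
any $\eta$-approximation of $p'$, then
\[
\dtv(\mu,\mu')\leq 6\big(\Ent_{\Pcal^+}(\mu)-\Ent_\Pcal(\mu)\big)+0.04.
\]
\end{proposition}

\begin{proof}
Let $w=(\mu(C))_{C\in\Pcal}$ and $w'=(\mu'(C))_{C\in\Pcal}$ be the cell masses,
and put
\[
\tau=\dtv(w,w'),\qquad
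\bar\omega=\sum_{C\in\Pcal}w_C\,\omega(\mu_C,\mu'_C).
\]
Define the regret of $h$ in the reconstructor's equilibrium by
\[
r(h)=\max_{g\in\Hcal}\big\{u_{\mu'}(g)-\lambda\ell_{p'}(g)\big\}
-\big(u_{\mu'}(h)-\lambda\ell_{p'}(h)\big)\geq0.
\]

\emph{Step 1: monotonicity of the reward.} Let
$D=\ip{u_\mu-u_{\mu'}}{\mu'-\mu}$, and write $a_C=\ip{G_{\mu_C}}{\mu'_C}$ and
$b_C=\ip{G_{\mu'_C}}{\mu_C}$. By \eqref{eqn:G} and \eqref{eqn:reward},
\[
D=\sum_{C}w'_Ca_C+\sum_Cw_Cb_C-\frac23
+\kappa\big(\KL(w\|w')+\KL(w'\|w)\big).
\]
Since each $a_C$ lies in $[0,1]$, we have
$\sum_Cw'_Ca_C\geq\sum_Cw_Ca_C-\tau$. Lemma \ref{lem:lehmann} gives
$a_C+b_C=\frac23+\omega(\mu_C,\mu'_C)$, and by Pinsker's inequality each
Kullback--Leibler divergence is at least $2\tau^2$. Therefore
\begin{equation}
\label{eqn:monotone}
D\geq\bar\omega-\tau+4\kappa\tau^2
\geq\bar\omega+3\kappa\tau^2-\frac1{4\kappa},
\end{equation}
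where the last step uses $\tau\leq\kappa\tau^2+1/(4\kappa)$.

\emph{Step 2: the equilibria are close in rank.} The first condition in
\eqref{eqn:eq}, applied to each equilibrium, gives
\[
0\leq\ip{u_\mu-\lambda\ell_p}{\mu-\mu'},\qquad
\ip{r}{\mu}=\ip{u_{\mu'}-\lambda\ell_{p'}}{\mu'-\mu}.
\]
Adding these and rearranging,
\[
D+\ip{r}{\mu}\leq
\lambda\big(\ell_{p'}(\mu)-\ell_p(\mu)\big)
+\lambda\big(\ell_p(\mu')-\ell_{p'}(\mu')\big).
\]
Since $A'\subseteq A$, we have $\ell_{p'}(\mu)\leq\err_A(\mu)=\ell_p(\mu)$. Next,
if $z_1,\dots,z_m\in A'$ is an $\eta$-approximation of $p$, then
\[
\ell_p(\mu')\leq\frac1m\sum_{i=1}^m\ell_{z_i}(\mu')+\eta
\leq\err_{A'}(\mu')+\eta=\ell_{p'}(\mu')+\eta.
\]
Thus $D+\ip{r}{\mu}\leq\lambda\eta=1/\kappa$. Together with
\eqref{eqn:monotone}, this yields
$\bar\omega+3\kappa\tau^2+\ip{r}{\mu}\leq5/(4\kappa)$. All three terms are
nonnegative, so
\begin{equation}
\label{eqn:close}
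\bar\omega\leq\frac2\kappa,\qquad \tau\leq\frac2\kappa,\qquad
\ip{r}{\mu}\leq\frac2\kappa.
\end{equation}

\emph{Step 3: the refinement separates different ranks.} Draw a cell $C\sim w$,
and then draw $h,\tilde h$ independently from $\mu_C$. Each of $h,\tilde h$ has
marginal distribution $\mu$. Let $E$ be the event that they lie in different
cells of $\Pcal^+$. As they share a cell of $\Pcal$, the logarithmic terms in
their rewards cancel, and
\[
G_{\mu'_C}(h)-G_{\mu'_C}(\tilde h)
=\lambda\big(\ell_{p'}(h)-\ell_{p'}(\tilde h)\big)-r(h)+r(\tilde h).
\]
Outside $E$, the two hypotheses have the same losses on an $\eta$-approximation
of $p'$, and so $|\ell_{p'}(h)-\ell_{p'}(\tilde h)|\leq2\eta$. On $E$, we bound
the absolute value of the left-hand side by $1$. Using \eqref{eqn:close}, we get
\begin{equation}
\label{eqn:separate}
\E\big|G_{\mu'_C}(h)-G_{\mu'_C}(\tilde h)\big|
\leq\mathbb{P}(E)+2\lambda\eta+2\ip{r}{\mu}\leq\mathbb{P}(E)+\frac6\kappa.
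\end{equation}
Moreover, since $1-x\leq\log(1/x)$ for $x>0$,
\begin{equation}
\label{eqn:entropy}
\mathbb{P}(E)=\sum_{C\in\Pcal}w_C
\sum_{\substack{C^+\in\Pcal^+\\ C^+\subseteq C}}
\mu_C(C^+)\big(1-\mu_C(C^+)\big)
\leq\Ent_{\Pcal^+}(\mu)-\Ent_\Pcal(\mu).
\end{equation}

\emph{Step 4: combining the bounds.} Comparing both $\mu$ and $\mu'$ with the
mixture $\sum_Cw_C\mu'_C$, we find
\begin{align*}
\dtv(\mu,\mu')
&\leq\tau+\sum_Cw_C\,\dtv(\mu_C,\mu'_C)\\
&\leq\tau+6\,\E\big|G_{\mu'_C}(h)-G_{\mu'_C}(\tilde h)\big|+38\,\bar\omega^{1/3}\\
&\leq6\,\mathbb{P}(E)+\frac{38}{\kappa}+38\Big(\frac2\kappa\Big)^{1/3},
\end{align*}
where the second step uses Lemma \ref{lem:spread} and Jensen's inequality, and
the third uses \eqref{eqn:close} and \eqref{eqn:separate}. For
$\kappa=2\cdot10^9$, the last two terms sum to less than $0.04$. Applying
\eqref{eqn:entropy} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

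To count the rounds of the scheme, we use the potential
\[
\Phi_A(\Pcal)=\max_\nu\big\{\kappa\,\Ent_\Pcal(\nu)-\lambda\,\err_A(\nu)\big\},
\]
where the maximum is over all distributions $\nu$ on $\Hcal$. Because the rank
score is bounded, any equilibrium nearly attains this maximum.

\begin{lemma}
\label{lem:potential}
If $(\mu,p)$ is an equilibrium for $(\Pcal,A)$, then
\[
\kappa\,\Ent_\Pcal(\mu)-\lambda\,\err_A(\mu)\geq\Phi_A(\Pcal)-\frac13.
\]
\end{lemma}

\begin{proof}
For any distribution $\nu$ on $\Hcal$,
\begin{align*}
\frac13+\kappa\,\Ent_\Pcal(\mu)-\lambda\,\err_A(\mu)
&=\ip{u_\mu-\lambda\ell_p}{\mu}\\
&\geq\ip{u_\mu-\lambda\ell_p}{\nu}
\geq\kappa\,\Ent_\Pcal(\nu)-\lambda\,\err_A(\nu).
\end{align*}
The first two steps follow from \eqref{eqn:G} and \eqref{eqn:eq}. The last holds
because the rank score is nonnegative,
$\sum_C\nu(C)\log(1/\mu(C))\geq\Ent_\Pcal(\nu)$, and
$\ell_p(\nu)\leq\err_A(\nu)$.
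\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We treat here the case where $\Hcal$ is finite and all blocks lie in a fixed
finite subset of $\Zcal$. Appendix \ref{app:compact} removes these restrictions.

\emph{Parameters.} Let $\kappa=2\cdot10^9$. For a positive integer $L$, set
\[
\lambda=11\kappa L,\qquad \eta=\frac1{\kappa\lambda},\qquad
m=\bigg\lceil\frac{c_0d}{\eta^2}\bigg\rceil,\qquad R=20L+1.
\]
We take $L$ to be the smallest positive integer satisfying
\begin{equation}
\label{eqn:L}
d\log(Rm+1)\leq L.
\end{equation}
Since $Rm+1\leq c_1dL^3$ for a universal constant $c_1$, such an integer exists
and $L=O(d\log(2d))$. Hence $Rm=O(d^4\log^3(2d))$, and it suffices to give a
scheme of size $Rm$.

For every pair $(\Pcal,A)$, fix in advance an equilibrium $(\mu,p)$ and an
$\eta$-approximation of $p$ of length $m$. These exist by Lemma \ref{lem:exist}
and Theorem \ref{thm:vc}(b), and both parties use the same choices.

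\emph{Reconstruction.} The input is a list of $Tm$ blocks, for some
$1\leq T\leq R$. Split it into $T$ consecutive groups of $m$ blocks, and let
$A_t$ be the union of the blocks in group $t$. Start with $\Pcal_1=\{\Hcal\}$.
For $t=1,\dots,T$, take the equilibrium $(\mu'_t,p'_t)$ for $(\Pcal_t,A_t)$, and
let $\Pcal_{t+1}$ be the refinement of $\Pcal_t$ by the $\eta$-approximation of
$p'_t$. Return $\vote(\mu'_T)$. On lists of any other length, the output is
arbitrary.

\emph{Compression.} Let $B_1,\dots,B_n$ be realizable, with union $A$. At the
start of round $t$, the compressor knows $\Pcal_t$, since this depends only on
the first $t-1$ groups. It takes the equilibrium $(\mu_t,p_t)$ for
$(\Pcal_t,A)$. For each of the $m$ points in the $\eta$-approximation of $p_t$,
it selects a block $B_i$ containing that point, and these blocks form group $t$.
If $\vote(\mu'_t)$ fits $A$, it stops and sends the first $t$ groups. Otherwise
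we say that round $t$ \emph{fails}, and the compressor continues.

\emph{Validity.} We need only show that rounds $1,\dots,R$ cannot all fail.
Suppose that they do. For each $t\leq R+1$, the partition $\Pcal_t$ is generated
by at most $Rm$ points. By Theorem \ref{thm:vc}(a) and \eqref{eqn:L}, we then
have $\Ent_{\Pcal_t}(\nu)\leq\log|\Pcal_t|\leq L$ for every $\nu$. Consequently,
\begin{equation}
\label{eqn:range}
0\leq\Phi_A(\Pcal_t)\leq\kappa L,\quad\text{for all $t\leq R+1$},
\end{equation}
where the lower bound comes from the point mass at a hypothesis that fits $A$.

Fix $t\leq R$. By Lemma \ref{lem:potential} and \eqref{eqn:range},
\[
\err_A(\mu_t)\leq\frac{\kappa L+1/3}{\lambda}\leq0.1.
\]
Since round $t$ fails, \eqref{eqn:vote} gives a point $z\in A$ with
$\ell_z(\mu'_t)\geq0.5$, and therefore $\dtv(\mu_t,\mu'_t)\geq0.4$. By
construction, $A_t\subseteq A$ contains all points of an $\eta$-approximation of
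$p_t$. Proposition \ref{prop:compare} thus implies
\[
\Ent_{\Pcal_{t+1}}(\mu_t)\geq\Ent_{\Pcal_t}(\mu_t)+0.06.
\]
Using Lemma \ref{lem:potential} once more,
\[
\Phi_A(\Pcal_{t+1})
\geq\kappa\,\Ent_{\Pcal_{t+1}}(\mu_t)-\lambda\,\err_A(\mu_t)
\geq\Phi_A(\Pcal_t)-\frac13+0.06\,\kappa
\geq\Phi_A(\Pcal_t)+\frac{\kappa}{20}.
\]
Summing over $t=1,\dots,R$ gives $\Phi_A(\Pcal_{R+1})\geq R\kappa/20>\kappa L$,
which contradicts \eqref{eqn:range}.
\end{proof}

\section{Special cases}
\label{sec:cases}

We now apply Theorem \ref{thm:main} in three settings. For each one, we state
the guarantee and then derive it by a suitable choice of blocks.

\subsection{Adversarially robust classification}

Our first application answers the question from Section \ref{sec:intro}. We
state it for arbitrary samples, which need not be realizable. For
$S=((x_i,y_i))_{i=1}^n$, define the robust loss
\[
\mathcal{L}_\Ucal(f;S)=\sum_{i=1}^n
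\One{f(x')\neq y_i\text{ for some }x'\in\Ucal(x_i)}.
\]

\begin{theorem}
\label{thm:robust}
Let $\Hcal$ be a binary class of VC dimension at most $d$, or a multiclass class
of graph dimension at most $d$, and let the nonempty perturbation sets $\Ucal(x)$
be arbitrary. There is a map $\rho_\Ucal$ from lists of examples to functions
$\Xcal\to\Ycal$ such that, for every finite sample $S$, some list $S'$ of at most
$k(d)$ examples from $S$ satisfies
\[
\mathcal{L}_\Ucal\big(\rho_\Ucal(S');S\big)
\leq\min_{h\in\Hcal}\mathcal{L}_\Ucal(h;S).
\]
In particular, $\Hcal$ has a robust compression scheme of size
$O(d^4\log^3(2d))$.
\end{theorem}

\begin{proof}
Let $\rho_\Ucal$ replace each example $(x,y)$ by the block
$\Ucal(x)\times\{y\}$, and then apply the map from Theorem \ref{thm:main}. As in
\citet{dmy16}, take $h\in\Hcal$ attaining the minimum, and discard the examples
on which $h$ is not robustly correct. If none remain, any function satisfies the
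bound. Otherwise the remaining blocks are realizable, so some list of at most
$k(d)$ of them reconstructs a function that is robustly correct on every
remaining example.
\end{proof}

\subsection{Adversarially robust regression}

Next let $\Fcal$ be a nonempty class of functions from $\Xcal$ to $[0,1]$. Its
pseudo-dimension is the VC dimension of the functions
$(x,t)\mapsto\One{f(x)\geq t}$, $f\in\Fcal$, on $\Xcal\times\R$. For
$\epsilon\geq0$, we call $f$ \emph{robustly $\epsilon$-accurate} on
$(x,y)\in\Xcal\times[0,1]$ if $|f(x')-y|\leq\epsilon$ for all $x'\in\Ucal(x)$.
The size in the next result does not depend on $\epsilon$, and $\epsilon=0$ is
allowed.

\begin{theorem}
\label{thm:regression}
Suppose $\Fcal$ has pseudo-dimension at most $d$, and fix $\Ucal$ and
$\epsilon\geq0$. There is a reconstruction map with the following property. If
some $f\in\Fcal$ is robustly $\epsilon$-accurate on every example of a finite
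sample, then so is the function reconstructed from some list of at most $k(d)$
of these examples.
\end{theorem}

\begin{proof}
We apply Theorem \ref{thm:main} to the binary class above, assigning to $(x,y)$
the block
\[
\big\{((x',t),1):x'\in\Ucal(x),\ t\leq y-\epsilon\big\}\cup
\big\{((x',t),0):x'\in\Ucal(x),\ t>y+\epsilon\big\}.
\]
These blocks are realizable, so we can reconstruct a function
$g:\Xcal\times\R\to\{0,1\}$ that fits all of them. Let $\hat f(x')$ be
$\sup\{t:g(x',t)=1\}$, truncated to $[0,1]$. For each example $(x,y)$ and each
$x'\in\Ucal(x)$, the supremum lies in $[y-\epsilon,y+\epsilon]$, and truncation
does not increase its distance from $y$.
\end{proof}

\subsection{Autoregressive traces}

Blocks also arise without an adversary. In the chain-of-thought model of
\citet{joshi25}, $\Ycal$ is a set of tokens, $\Xcal$ is the set of finite strings
of tokens, and $\Hcal$ is a class of next-token predictors. A predictor $f$
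\emph{generates} the trace $(x;y_1,\dots,y_N)$ if $f(xy_1\cdots y_{j-1})=y_j$ for
all $j\leq N$. Sample complexity bounds independent of $N$ were obtained by
\citet{hmm26} and, in optimal form, by \citet{li26}. We get a polynomial bound
for compression that is likewise independent of $N$.

\begin{theorem}
\label{thm:traces}
Suppose the class $\Hcal$ of next-token predictors has dimension at most $d$.
There is a reconstruction map with the following property. For every finite
collection of traces, of any positive lengths, generated by one member of
$\Hcal$, some list of at most $k(d)$ of them reconstructs a predictor that
generates the whole collection.
\end{theorem}

\begin{proof}
A predictor generates a trace exactly when it fits the block
$\{(xy_1\cdots y_{j-1},y_j):1\leq j\leq N\}$, so Theorem \ref{thm:main} applies.
\end{proof}

\section{Discussion}

We have shown that robustness to arbitrary perturbations is compatible with
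sample compression of size polynomial in the VC dimension. The reconstructor
has only partial information about the points that the compressor would like to
send: it sees the blocks containing them. It does not need to identify these
points. Their presence is enough to control the ranks in its equilibrium, and
the points that it then finds for itself make the required progress.

The optimal size remains undetermined. Our bound is larger than the
near-quadratic bound of \citet{cai26} for ordinary compression, and we know of
no lower bound for robust compression beyond the usual $\Omega(d)$. The exponent
$4$ comes from $O(d\log(2d))$ rounds, each of which uses an $\eta$-approximation
with $1/\eta$ of order $d\log(2d)$. Reusing blocks between rounds might reduce
it. We have also made no attempt to optimize the constants, which are very
large. Finally, our result is a direct construction. It does not give a general
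reduction from robust to ordinary compression, free of the factor $\log M$ in
\citet{ahr25}, and whether such a reduction exists is an interesting question.

\clearpage
\appendix

\section{Remaining proofs}

\subsection{Proof of Lemma \ref{lem:exist}}
\label{app:exist}

Let $K$ be the compact convex set of tuples $((\nu_C)_{C\in\Pcal},p)$, where
$\nu_C$ is a distribution on $C$ and $p$ is a distribution on $A$. For each such
tuple, define
\[
v_C=\max_{h\in C}\big\{G_{\nu_C}(h)-\lambda\ell_p(h)\big\},\qquad
w_C=\frac{e^{v_C/\kappa}}{\sum_{C'\in\Pcal}e^{v_{C'}/\kappa}},\qquad
\mu=\sum_{C\in\Pcal}w_C\nu_C.
\]
These quantities, and the scores $G_{\nu_C}(h)$, are continuous on $K$. Map the
tuple to the set of all $((\tilde\nu_C)_{C\in\Pcal},\tilde p)\in K$ such that each
$\tilde\nu_C$ is supported on the hypotheses attaining $v_C$, and $\tilde p$ is
supported on the points attaining $\max_{z\in A}\ell_z(\mu)$. This correspondence
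has nonempty convex values and a closed graph, so it has a fixed point
\citep{kakutani41}.

At a fixed point, $\ell_p(\mu)=\err_A(\mu)$. Also $\mu(C)=w_C>0$ and
$\mu_C=\nu_C$, so for every cell $C$ and every $h\in C$,
\[
u_\mu(h)-\lambda\ell_p(h)\leq v_C+\kappa\log\frac1{w_C}
=\kappa\log\sum_{C'\in\Pcal}e^{v_{C'}/\kappa},
\]
with equality when $\nu_C(h)>0$. The right-hand side does not depend on $C$,
which verifies \eqref{eqn:eq}.

\subsection{Proof of Lemma \ref{lem:spread}}
\label{app:spread}

Let $\delta=\max_t|F_\nu(t)-F_{\nu'}(t)|$, attained at $t_0$. We first show that
\begin{equation}
\label{eqn:kolmogorov}
\omega(\nu,\nu')\geq\delta^3/3.
\end{equation}
Write $b=F_{\nu'}(t_0)$. If $F_\nu(t_0)=b+\delta$, then since $F_{\nu'}\leq b$ on
$[0,t_0]$,
\[
\omega(\nu,\nu')\geq\int_0^{t_0}(F_\nu-b)_+^2\dd F_\nu
=\int_0^{b+\delta}(v-b)_+^2\dd v=\frac{\delta^3}3.
\]
If instead $F_\nu(t_0)=b-\delta$, then since $F_{\nu'}\geq b$ on $[t_0,J]$, we
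similarly get
$\omega(\nu,\nu')\geq\int_{b-\delta}^1(b-v)_+^2\dd v=\delta^3/3$.

Next choose $j\in\{1,\dots,J\}$ with $F_\nu(j-1)\leq1/2\leq F_\nu(j)$, and put
$a=1-\nu(h_j)$. Since $|\nu(h_j)-\nu'(h_j)|\leq2\delta$,
\begin{equation}
\label{eqn:atom}
\dtv(\nu,\nu')\leq1-\min\{\nu(h_j),\nu'(h_j)\}\leq a+2\delta.
\end{equation}
We have $a=F_\nu(j-1)+(1-F_\nu(j))$. Hence for one of the indices
$i\in\{j-1,j\}$, the value $s=F_\nu(i)$ satisfies $\min\{s,1-s\}\geq a/2$, and so
$s(1-s)\geq a/4$. The set $I=\{h_1,\dots,h_i\}$ has $\nu(I)=s$, and
\[
\E\big[G_\nu(h)\One{h\in I}\big]=\int_0^iF_\nu^2\dd F_\nu=\frac{s^3}3,\qquad
\E\big[G_\nu(h)\One{h\notin I}\big]=\frac{1-s^3}3.
\]
Restricting to the event that exactly one of $h,\tilde h$ lies in $I$,
\[
\E\big|G_\nu(h)-G_\nu(\tilde h)\big|
\geq2\bigg(s\cdot\frac{1-s^3}3-(1-s)\cdot\frac{s^3}3\bigg)
=\frac23\,s(1-s)(1+s)\geq\frac a6.
\]
Finally, $|G_\nu-G_{\nu'}|\leq2\delta$ pointwise, and therefore
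$a\leq6\,\E|G_{\nu'}(h)-G_{\nu'}(\tilde h)|+24\delta$. Substituting into
\eqref{eqn:atom} gives
\[
\dtv(\nu,\nu')\leq6\,\E\big|G_{\nu'}(h)-G_{\nu'}(\tilde h)\big|+26\delta.
\]
The lemma now follows from \eqref{eqn:kolmogorov}, since $26\cdot3^{1/3}<38$.

\subsection{Infinite classes and blocks in Theorem \ref{thm:main}}
\label{app:compact}

Let $k=Rm$ be the size obtained in the finite case, which depends only on $d$.
For each finite nonempty $Z\subseteq\Zcal$, choose a finite subclass
$\Hcal_Z\subseteq\Hcal$ that realizes every vector of losses of $\Hcal$ on $Z$.
This subclass has dimension at most $d$. Let $\rho_Z$ be the scheme already
constructed for $\Hcal_Z$ and for blocks contained in $Z$, extended arbitrarily
to lists with an empty entry.

The collections $\{Z:Z\supseteq Z_0\}$, for finite $Z_0\subseteq\Zcal$, have the
finite intersection property. Fix an ultrafilter $\mathfrak{F}$ on the set of
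finite nonempty subsets of $\Zcal$ that contains all of them. For a list of
$s\leq k$ blocks and for $x\in\Xcal$, define $\rho(B_1,\dots,B_s)(x)=y$ if
\[
\big\{Z:\rho_Z(B_1\cap Z,\dots,B_s\cap Z)(x)=y\big\}\in\mathfrak{F}.
\]
At most one label $y$ has this property. If none does, use the default $y_0$.

Now let $B_1,\dots,B_n$ be realizable, and let $Z_0$ consist of one point from
each block. For every finite $Z\supseteq Z_0$, the sets $B_i\cap Z$ are nonempty
and are realizable by $\Hcal_Z$. The finite case provides a list $I_Z$ of at most
$k$ indices, for which $\rho_Z$ returns a function fitting every $B_i\cap Z$.
There are only finitely many possible lists of indices, so one of them, say
$I=(i_1,\dots,i_s)$, satisfies $\{Z\supseteq Z_0:I_Z=I\}\in\mathfrak{F}$.

Take any $(x,y)\in B_1\cup\dots\cup B_n$. The collection of $Z$ with
$Z\supseteq Z_0\cup\{(x,y)\}$ and $I_Z=I$ belongs to $\mathfrak{F}$, and each of
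its members satisfies $\rho_Z(B_{i_1}\cap Z,\dots,B_{i_s}\cap Z)(x)=y$. Hence
$\rho(B_{i_1},\dots,B_{i_s})(x)=y$, so $\rho$ is a block compression scheme of
size $k$ for $\Hcal$.

\end{document}
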